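# Single hole dispersion relation for the CuO₂ plane in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hole dispersion of the generalized $t$-$t'$-$J$ model is derived analytically from the self-consistent Born equation, without a pole ansatz or a momentum cutoff. When the bare same-sublattice band is wide compared with $t$ and $J$, the dispersion is proved to approach $2J[1-(|\sin k_x|+|\sin k_y|)^2/4]^{1/2}$, uniformly in $t/J$. This curve contains no hopping parameter and has the main features seen in photoemission. In an open region of parameters the bandwidth is exactly $2J$, the minimum is exactly at $(\pi/2,\pi/2)$, and the pole is absent at $(0,0)$ and $(\pi,0)$. Upper bounds on the band are proved for all parameters, including one for the lattice model without the spin-wave approximation.

---

Photoemission from Sr₂CuO₂Cl₂ [1] probes the motion of one hole in a CuO₂ plane. Four properties of the measured band call for an explanation: (i) its width is close to $2J$, (ii) its bottom lies at $(\pi/2,\pi/2)$, (iii) it is isotropic around that point, and (iv) it is nearly flat between $(0,0)$ and $(\pi,0)$.

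Belinicher, Chernyshev and Shubin [2] reproduced all four by solving the self-consistent Born approximation (SCBA) [3] numerically, with $t'$, $t''$ and three-site hopping included. They also noticed a rigidity: once $t''$ is large enough, the curve stops responding to $t'$ and $t''$. Further numerical work confirmed the importance of these hoppings [4]. For the pure $t$-$J$ model there is a recent approximate treatment by bond operators [5].

Property (i) and the rigidity are usually attributed to the Cherenkov threshold for magnon emission [2,3,6]. This argument is qualitative, and it limits the band only from above. For $t\gg J$ the interaction could push a narrow band well below the threshold.

The closest analytic work is that of Chubukov and Morr [7]. They obtained equal masses at $(\pi/2,\pi/2)$ after cutting off the magnon momenta and assuming a pole form of the Green function. A conical band was proposed by Laughlin [8] on the basis of spin-charge separation. We know of no earlier formula for the SCBA band over the whole zone with a proved error.

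In this paper we derive such a formula and show that it gives the bandwidth exactly in an open region of parameters. We then examine what remains true beyond the SCBA.

We start from the spin-wave Hamiltonian of Ref. [2], omitting the multi-magnon vertices as was done there:

$$H=\sum_k\epsilon_kf_k^\dagger f_k+\sum_q\omega_q\alpha_q^\dagger\alpha_q+\frac1{\sqrt N}\sum_{k,q}\big(M_{k,q}f_{k-q}^\dagger f_k\alpha_q^\dagger+{\rm H.c.}\big).\tag1$$

Here $t,J>0$, $\gamma_k=\frac12(\cos k_x+\cos k_y)$, $\nu_q=(1-\gamma_q^2)^{1/2}$, $\omega_q=2J\nu_q$, and

$$M_{k,q}=4t(u_q\gamma_{k-q}+v_q\gamma_k),\qquad u_q=\sqrt{\frac{1+\nu_q}{2\nu_q}},\quad v_q=-{\rm sgn}\,\gamma_q\sqrt{\frac{1-\nu_q}{2\nu_q}}.$$

Let $K$ denote any of the points $(\pm\pi/2,\pm\pi/2)$, and let $\gamma_k^-=\frac12(\cos k_x-\cos k_y)$. The bare dispersion of Ref. [2], including its zero-point corrections, has the form

$$\epsilon_k=\epsilon_K+a_k,\qquad a_k=b_1\gamma_k^2+b_2(\gamma_k^-)^2 .\tag2$$

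Without those corrections, $b_{1,2}=8t''_{\rm eff}\pm4t'_{\rm eff}$, where the effective hoppings include the three-site terms. We put $b=\min(b_1,b_2)$.

Write $g=-G$ for the hole Green function with reversed sign, $S(k,p)=M_{k,k-p}^2$, and $\int_p=\int d^2p/(2\pi)^2$ over the full zone. The SCBA equation is

$$\frac1{g_k(x)}=\sigma_k(x)=\epsilon_k-x-\Sigma_k(x),\qquad \Sigma_k(x)=\int_pS(k,p)\,g_p(x-\omega_{k-p}).\tag3$$

Its solution is the limit of the iterates $g^{(n)}$ starting from $\Sigma^{(0)}=0$.

Let $E(k)$ be the lower edge of the spectral function and $Z(k)$ the weight of the pole there. Put $E_0=\min E$ and $D_k=E(k)-E_0$. We write $p\equiv k$ if $p-k$ is $0$ or $Q=(\pi,\pi)$. The curve that describes the band is

$$\Omega_k=\min_K\omega_{k-K}=2J\sqrt{1-\tfrac14\big(|\sin k_x|+|\sin k_y|\big)^2}.\tag4$$

**Theorem 1.** For all parameters and all $k,p$,

$$E(k)\le E(p)+\omega_{k-p},\tag5$$

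so the bandwidth is at most $2J$. The inequality is strict if $p\not\equiv k$ and $S(k,p)\ne0$. Moreover, $Z(k)=0$ is possible only in two cases: equality holds for some $p\not\equiv k$ with vanishing vertex, or $\limsup_{p\to k}[E(k)-E(p)]/|k-p|$ equals the spin-wave velocity $\sqrt2J$.

**Theorem 2.** Let $b>0$ and $\theta=[(t/b)^2\ln(2+b/t)]^{1/3}$. There is a constant $C$, depending only on $b_1/b_2$, such that for every $t/J$ and every $k$

$$|E(k)-E_0-\Omega_k|\le CJ\,(\theta+J/b).\tag6$$

**Theorem 3.** There is a constant $C_*$, depending only on $b_1/b_2$, such that $b\ge C_*(J+t^2/J)$ implies

$$J(\cos^2k_x+\cos^2k_y)\le E(k)-E_0\le\Omega_k\qquad\text{for all }k.\tag7$$

In particular, the minima are exactly the points $K$, and $E(0,0)=E(\pi,0)=E_0+2J$. Also $Z(0,0)=Z(\pi,0)=0$.

We begin the derivation with some geometry. Put

$$w_k=\gamma_k^2+(\gamma_k^-)^2=\tfrac12(\cos^2k_x+\cos^2k_y),\qquad d_k=\Omega_k/2J,$$

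and let $r_k$ be the Euclidean distance from $k$ to the nearest $K$. Elementary trigonometry gives

$$r_k^2/5\le w_k\le r_k^2/2,\qquad \gamma_k^2\le w_k\le d_k^2\le2w_k .\tag8$$

For $b>0$ it follows that $a_k\ge bw_k\ge bd_k^2/2$.

Introduce the unit vectors $\psi_k=(\cos k_x,\sin k_x,\cos k_y,\sin k_y)/\sqrt2$, which satisfy $\psi_k\cdot\psi_p=\gamma_{k-p}$. The Hilbert–Schmidt distance between the projectors on $\psi_k$ and $\psi_p$ is $\sqrt2\,\nu_{k-p}$. These projectors lie on a sphere. Hence $\nu_{k-p'}\le\nu_{k-p}+\nu_{p-p'}$, with strict inequality unless $p\equiv k$ or $p\equiv p'$. In particular, $|d_k-d_p|\le\nu_{k-p}$.

Let $e_\pm=(1,0,\pm1,0)/\sqrt2$, and let $\Pi$ project on their span, so that $w_k=|\Pi\psi_k|^2$. For $q=k-p$ set $\xi=u_q\psi_p+v_q\psi_k$ and $\xi'=v_q\psi_p+u_q\psi_k$. Then

$$|\xi|^2=|\xi'|^2=\nu_q,\qquad |\Pi\xi|^2-|\Pi\xi'|^2=w_p-w_k,\qquad M_{k,q}=4t\,e_+\!\cdot\xi .$$

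These identities give the first two of the bounds

$$\frac{S(k,p)}{16t^2}\le\min\big\{\nu_q,\ \ \nu_q+w_p-w_k,\ \ |\gamma_k|+|\gamma_p|\big\}.\tag9$$

The third is the geometric mean of the first and of $S/16t^2\le(|\gamma_k|+|\gamma_p|)^2/\nu_q$. The second shows that $|w_k-w_p|\le\nu_q$. Since $|\sqrt{w_k}-\sqrt{w_p}|\le\min_\pm|\psi_k\pm\psi_p|\le\sqrt2\,\nu_q$, we also have

$$w_k-w_p\le2\sqrt{2w_k}\,\nu_q .\tag{10}$$

Next we represent $g$ as a resolvent, using the ordered magnon strings that underlie Reiter's wave function [9]. Consider sequences of square-integrable functions $\varphi_n(q_1,\dots,q_n)$, $n\ge0$, with no symmetry imposed. Let $\mathcal H(k)$ have the diagonal part $\epsilon_{k-\sum q_i}+\sum\omega_{q_i}$ and the off-diagonal part $V+V^\dagger$, where

$$(V\varphi)_n=M_{k-q_1-\dots-q_{n-1},\,q_n}\,\varphi_{n-1}(q_1,\dots,q_{n-1}).$$

The block of $\mathcal H(k)$ orthogonal to the vacuum is the direct integral over $q$ of $\mathcal H(k-q)+\omega_q$. The Schur complement formula therefore shows that $g_k(x)=\langle0|(\mathcal H(k)-x)^{-1}|0\rangle$ solves Eq. (3). The truncations to $n$ magnons give the iterates $g^{(n)}$, which converge to $g$.

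For now define $E(k)=\inf{\rm spec}\,\mathcal H(k)$. We check below that this is the edge of the spectral function. The functions $E$ and $g^{(n)}$ have the symmetry of the square and the period $Q$.

At fixed $q$, the vertex $M_{k,q}$ is a first harmonic in $k_x$ plus a first harmonic in $k_y$. By Eq. (9), it and all its partial derivatives in $k$ are bounded by $4t\sqrt{\nu_q}$. Thus $\mathcal H(k)$ has bounded first and second derivatives in $k$. It follows that $E$ is Lipschitz and semiconcave, that is, $E(k)-{\rm const}\cdot k^2$ is concave. Restricting $\mathcal H(k)$ to the non-vacuum block proves Eq. (5).

The spectral theorem shows that $g_p(x)$ is positive and increasing below $E(p)$. It also gives, for $x,y<E(p)$,

$$\frac{Z(p)}{E(p)-x}\le g_p(x)\le\frac1{E(p)-x},\qquad g_p(x)\le g_p(y)\max\Big\{1,\frac{E(p)-y}{E(p)-x}\Big\}.\tag{11}$$

Positivity of $g$ gives

$$\Sigma_k(x)\le\epsilon_k-x\qquad(x\le E(k)).\tag{12}$$

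Values at an edge are understood as limits from below.

**Lemma.** Suppose that $E(k)\le E(p)+\kappa\omega_{k-p}$ for all $p$, with $0\le\kappa<1$. Then

$$Z(k)\ge Z_\kappa=\Big[1+\frac{6t^2}{(1-\kappa)^2J^2}\Big]^{-1},\qquad \Sigma_k(E(k))=\epsilon_k-E(k).\tag{13}$$

*Proof.* We regularize with a magnon gap, as is standard for the Nelson model [10]. Replace $\omega$ by $\omega+\lambda$ in $\mathcal H$. The ground energy $E_\lambda$ decreases to $E$ as $\lambda\downarrow0$.

Fix $\kappa'\in(\kappa,1)$, and let $k_\lambda$ minimize $E_\lambda(p)+\kappa'\omega_{k-p}$. Then $(\kappa'-\kappa)\omega_{k-k_\lambda}\le E_\lambda(k)-E(k)$. By periodicity we may take $k_\lambda\to k$, and then $E_\lambda(k_\lambda)\to E(k)$.

The triangle inequality gives $E_\lambda(k_\lambda)\le E_\lambda(p)+\kappa'\omega_{k_\lambda-p}$ for all $p$. So the fiber $q$ of the non-vacuum block of $\mathcal H_\lambda(k_\lambda)$ lies at least $(1-\kappa')\omega_q+\lambda$ above $E_\lambda(k_\lambda)$. The coupling to the vacuum has rank two, so $E_\lambda(k_\lambda)$ is an isolated eigenvalue. Solving for its eigenvector gives

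$$Z^{-1}\le1+\int_q\frac{16t^2\nu_q}{(1-\kappa')^2\omega_q^2}\le Z_{\kappa'}^{-1},$$

since $\int_q\nu_q^{-1}=\pi/\Gamma(3/4)^4<3/2$.

As $\lambda\to0$ the operators converge in the strong resolvent sense, so their spectral measures converge weakly. The limit retains an atom of weight at least $Z_{\kappa'}$ at $E(k)$. Let $\kappa'\downarrow\kappa$. The pole forces $\sigma_k(E(k))=0$, which is the second assertion. ∎

We can now identify $E(k)$ with the spectral edge. For $\kappa<1$, a minimizer $p$ of $E(p)+\kappa\omega_{k-p}$ satisfies the hypothesis of the Lemma. By weak continuity, the spectral measures at momenta near $p$ have weight near $E(p)$. The function $S(k,\cdot)$ is analytic away from two points and not identically zero, so it is positive almost everywhere. Hence $\Sigma_k$ has spectral weight arbitrarily close to $E(p)+\omega_{k-p}\le E(k)+2J(1-\kappa)$. But $\Sigma_k$ is analytic below the edge of $g_k$. Letting $\kappa\uparrow1$ shows that this edge is $E(k)$.

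For given $k$ we write

$$m_p=E(p)+\omega_{k-p}-E(k)\ge0,\qquad\text{so that}\qquad \Sigma_k(E(k))=\int_pS(k,p)\,g_p(E(p)-m_p).$$

*Proof of Theorem 1.* The mechanism is the logarithmic threshold singularity in two dimensions, known from other polaron problems [11].

Suppose that $m_{p_0}=0$, with $p_0\not\equiv k$ and $S(k,p_0)>0$. Near $p_0$ the function $m$ is nonnegative and semiconcave. Therefore $m_p=O(|p-p_0|^2)$, and its Lipschitz constant is $O(r)$ in a ball of radius $r$ about $p_0$.

We have $|\nabla\omega_q|\le\sqrt2J|\gamma_q|<\sqrt2J$ at $q=k-p_0$, whereas $\omega_z=\sqrt2J|z|(1+O(z^2))$ for small $z$. Hence $|E(p)-E(p')|\le\kappa\omega_{p-p'}$ in a small ball about $p_0$, for some $\kappa<1$. For $p'$ outside this ball and its translate by $Q$, the strict triangle inequality gives

$$E(p')+\omega_{p_0-p'}-E(p_0)=m_{p'}+\omega_{p_0-p'}+\omega_{k-p_0}-\omega_{k-p'}>0 .$$

By compactness, the Lemma applies with a single $\kappa<1$ to all $p$ in a neighborhood $U$ of $p_0$. Then

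$$\Sigma_k(E(k))\ge Z_\kappa\int_{p\in U}\frac{S(k,p)}{m_p}=\infty,$$

which contradicts Eq. (12). This proves strictness. If neither exceptional case of the theorem occurs at $k$, compactness gives the hypothesis of the Lemma there, and $Z(k)>0$. ∎

Lower bounds on the band will come from comparison with a trial band $h$ satisfying $|h_k-h_p|\le\kappa\omega_{k-p}$, $\kappa<1$. If $D\ge h$ fails somewhere, we call a minimum $k$ of $D-h$ a *contact point*. At such a point

$$D_k<h_k,\qquad m_p\ge\omega_{k-p}+h_p-h_k\ge(1-\kappa)\omega_{k-p},\tag{14}$$

so Eq. (13) holds. We obtain a contradiction by showing that the self-energy is too small to satisfy Eq. (13).

From here on $b>0$, and $\lesssim$ denotes an inequality up to a constant depending only on $b_1/b_2$. We put $\Delta=\epsilon_K-E_0\ge0$ and

$$\Lambda(y)=\int_p\frac1{a_p+y}\lesssim\frac1b\ln(2+b/y).$$

*Proof of Theorem 2.* Since $|D_k-\Omega_k|\le2J$, we may assume that $\theta+J/b$ is small. The main task is to bound $g$ near the band bottom independently of $J$.

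First we bound $\Delta$. For $x\le\epsilon_K-y-16t^2\Lambda(y)$, induction with $S\le16t^2$ gives $\sigma_k^{(n)}(x)\ge a_k+y$. All Schur complements are then positive, so $x\le E_0$. Taking $y=t^2/b$, and using Eq. (8) for the second estimate, we get

$$\Delta\le C_0b\theta^3,\qquad t^2\int_{d_p\ge\theta}\frac1{a_p}\lesssim b\theta^3 ,\tag{15}$$

where $C_0$ is an absolute constant.

Next we apply Eq. (12) at $x=E_0$ to two reference momenta. At $K$ we have $S(K,p)\ge16t^2\gamma_p^2$, so

$$16t^2\int_p\gamma_p^2\,g_p(E_0-2J)\le\Delta .\tag{16}$$

For $\theta\le\rho\le1/10$, take $K=(\pi/2,\pi/2)$ and $k'=K-(s,s)$ with $\sin s=4\rho$. Then $\gamma_{k'}=\nu_{k'-K}=4\rho$ and $a_{k'}=16b_1\rho^2$. If $\nu_{p-K}\le\rho$, then $|\gamma_p|\le\rho$ and $\nu_{k'-p}\le5\rho\le1/2$. Consequently

$$S(k',p)\ge\frac{16t^2\rho^2}{10\rho}\Big(\frac4{\sqrt2}-\sqrt{\frac32}\Big)^2\ge4t^2\rho .$$

The other valley, about $(\pi/2,-\pi/2)$, is equivalent by symmetry. Thus

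$$t^2\int_{d_p\le\rho}g_p(E_0-10J\rho)\le\frac{16b_1\rho^2+\Delta}{2\rho}\lesssim b\rho .\tag{17}$$

For $x\le E_0-2J$ define $X(x)=16t^2\int_pg_p(x)$. The last bound in Eq. (9), the Schwarz inequality and Eq. (16) give

$$\Sigma_p(x)\le X|\gamma_p|+\sqrt{X\Delta}.\tag{18}$$

Suppose that $X(x)=Ab\theta$ at some such $x$, where $A\ge C_0$ is a large constant. Split the integral defining $X$ into three parts.

(a) The set $|\gamma_p|\ge\theta$ contributes at most $\Delta/\theta^2\le C_0b\theta$, by Eq. (16).

(b) Where $|\gamma_p|<\theta$ and $d_p\ge4\sqrt A\,\theta$, Eq. (18) gives $\Sigma_p\le2Ab\theta^2\le a_p/2$. Thus $g_p\le2/a_p$, and the contribution is $\lesssim b\theta^3$ by Eq. (15).

(c) The remaining set contributes $\lesssim\sqrt A\,b\theta$, by Eq. (17) with $\rho=4\sqrt A\,\theta$.

Altogether $A\lesssim1+\sqrt A$, which is false for $A$ large enough. Fix such an $A$. The function $X$ is continuous and vanishes as $x\to-\infty$, so $X(E_0-2J)<Ab\theta$. Equation (18) now provides a constant $C_1\ge1$ such that

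$$g_p(E_0-2J)\le2/a_p\qquad\text{for }d_p\ge\rho:=C_1\theta .\tag{19}$$

Finally, take $\eta=C_2(\theta+J/b)$ with $C_2\ge\max(8,6C_1)$, and use the trial band

$$h_k=2J(1-\eta)\max(d_k-\eta,0),\qquad\kappa=1-\eta .$$

At a contact point $k$ we have $d_k>\eta$ and $D_k<2J(d_k-\eta)$. By Eq. (13),

$$\Sigma_k(E(k))=a_k+\Delta-D_k\ge\tfrac12bd_k^2-2Jd_k\ge\tfrac14bd_k^2 .\tag{20}$$

We now estimate the same self-energy from above. For $d_p\ge\rho$, Eqs. (11), (14) and (19), together with $D_p\le2J$, give

$$S(k,p)\,g_p(E(p)-m_p)\le16t^2\nu_{k-p}\cdot\frac2{a_p}\cdot\frac{4J}{\eta\,\omega_{k-p}}=\frac{64t^2}{\eta a_p}.$$

For $d_p\le\rho$ we have $S(k,p)\le32t^2d_k$ by Eq. (9), and

$$E(k)-\omega_{k-p}\le E_0-2J(\eta-\rho)\le E_0-10J\rho .$$

Equations (15) and (17) therefore yield

$$\Sigma_k(E(k))\lesssim\frac{b\theta^3}\eta+b\theta d_k\le bd_k^2\,\big(C_2^{-3}+C_2^{-1}\big).$$

For large $C_2$ this contradicts Eq. (20). Hence $D_k\ge h_k\ge\Omega_k-4J\eta$.

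This lower bound also forces every band minimum $p$ to have $d_p\le\eta$. By symmetry, each $K$ has a minimum $p$ with $\nu_{p-K}\le\eta$. Equation (5) then gives $D_k\le\Omega_k+2J\eta$. ∎

*Proof of Theorem 3.* We first show by induction that $\|\nabla_k^2\Sigma_k^{(n)}(x)\|\le b/5$ for all $k$ and all $x<E_0$. This is trivial for $n=0$. Assume it for $n$.

By symmetry, $\Sigma^{(n)}$ is stationary at the four points $K$ and takes the same value at each. Equation (8) then gives $|\Sigma_k^{(n)}-\Sigma_K^{(n)}|\le a_k/2$. Since $\sigma_K^{(n)}(x)\ge E_0-x$, we obtain

$$\sigma_k^{(n)}(x)\ge E_0-x+\tfrac12a_k,\qquad|\nabla\sigma_k^{(n)}|\lesssim\sqrt{ba_k},\qquad\|\nabla^2\sigma_k^{(n)}\|\lesssim b .\tag{21}$$

Put $p=k-q$ and $s=\omega_q+a_p/2$. Then $g_p^{(n)}(x-\omega_q)$ and its first two derivatives in $k$ are bounded by constants times $1/s$, $\sqrt b/s^{3/2}$ and $b/s^2$, respectively. Differentiating Eq. (3) at fixed $q$, and using the bound on the derivatives of $M$, gives

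$$\|\nabla^2\Sigma_k^{(n+1)}\|\lesssim t^2\int_q\nu_q\Big(\frac1s+\frac b{s^2}\Big)\lesssim\frac{t^2}J .\tag{22}$$

To verify the last step, note first that $\nu_q/s\le1/2J$. For the second term, choose $K$ with $\nu_{p-K}=d_p$ and put $\delta=\nu_{k-K}$. Where $d_p\le\delta/2$ we have $\delta/2\le\nu_q\le3\delta/2$, and the integral is

$$\lesssim\int_0^\infty\frac{b\delta\,r\,dr}{(J\delta+br^2)^2}=\frac1{2J}.$$

Elsewhere $\nu_q\le3d_p$, and the integral is $\lesssim\int_0^\infty b\,d\nu/(J+b\nu)^2=1/J$. For large $C_*$, Eq. (22) closes the induction.

Letting $n\to\infty$ and $x\uparrow E_0$ in Eq. (21), and using Eq. (11), we find

$$D_k\ge\tfrac12Z(k)\,a_k .\tag{23}$$

Now take the trial band $h_k=2J\kappa w_k$ with $1/2\le\kappa<1$. At a contact point $m_p\ge2J\kappa(\nu_{k-p}+w_p-w_k)$. This is exactly the combination that bounds the vertex in Eq. (9). Since $g_p\le1/m_p$, Eq. (13) gives

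$$(b-2J)w_k\le\Sigma_k(E(k))\le\frac{8t^2}{\kappa J}.$$

For large $C_*$ this forces $w_k\le1/32$. By Eq. (10), $E(k)-E(p)\le h_k-h_p\le\omega_{k-p}/2$ for all $p$, so $Z(k)\ge Z_{1/2}$. Equation (23) now gives

$$D_k\ge\frac{bw_k}{2(1+24t^2/J^2)}\ge2Jw_k,$$

provided $b\ge4J+96t^2/J$. This contradicts $D_k<h_k$. Letting $\kappa\uparrow1$ proves the lower bound in Eq. (7).

The minima are therefore the points $K$, and Eq. (5) gives the upper bound. At $k=(0,0)$ and $k=(\pi,0)$ both bounds equal $2J$. At these momenta $m_p\ge2J(\nu_{k-p}+w_p-w_k)$, so

$$\Sigma_k(E(k))\le8t^2/J<b-2J\le\epsilon_k-E(k).$$

Thus $\sigma_k(E(k))>0$, and there is no pole. ∎

The curve (4) also survives the crossing diagrams when the coupling is not too strong. Let $E_{\rm full}(k)$ be the lowest energy of the bosonic Hamiltonian (1) at total momentum $k$. Put

$$\zeta^2=\frac{8t^2\Lambda(J)}J\lesssim\frac{t^2}{Jb}\ln(2+b/J).$$

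We claim that for $\zeta\le1$

$$|E_{\rm full}(k)-\epsilon_K-\Omega_k|\le5\zeta J+2J^2/b .\tag{24}$$

The proof uses a resolvent estimate of Nelson's type [10]. Let $H_m$ be the magnon energy, let $a$ denote $a_p$ at the hole momentum, and let $V$ now be the emission term of Eq. (1). For an $n$-magnon state $\varphi$, write $\varphi_j$ for $\varphi$ evaluated on $q_1,\dots,q_{n+1}$ with $q_j$ omitted. By Eq. (9),

$$|V\varphi|^2\le\frac{16t^2}{n+1}\sum_{i,j}\sqrt{\nu_{q_i}\nu_{q_j}}\,|\varphi_i||\varphi_j|\le\frac{16t^2}{n+1}\sum_j\Big(1+\sum_{i\ne j}\nu_{q_i}\Big)|\varphi_j|^2 .$$

Divide by $a+J$ and integrate the $j$th term over $q_j$ first. The result is $\|(a+J)^{-1/2}V\varphi\|^2\le\zeta^2\langle\varphi,(H_m+2J)\varphi\rangle$, whence

$$\pm(V+V^\dagger)\le\zeta(a+H_m+3J).$$

By the triangle inequality, the bottom of $a+H_m$ is $\min_p(a_p+\omega_{k-p})$. This is at most $\Omega_k$. It is at least $\Omega_k-2J^2/b$, because $a_p+\omega_{k-p}\ge bd_p^2/2+2J(d_k-d_p)$. Equation (24) follows.

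A weaker upper bound of the same shape holds for the lattice model itself, with arbitrary hoppings. Put one hole on an even torus of $N$ sites, and add a staggered field $B>0$. Let $E_N(k)$ be the lowest energy at momentum $k$ modulo $Q$, and let $k_N$ be a minimizer.

Let $e(B)$ be the undoped energy per site and $m_s=-e'(0^+)$ the spontaneous staggered magnetization. Néel long-range order of the spin-1/2 square-lattice antiferromagnet, recently proved in Ref. [12], implies $m_s>0$ [13]. Then, as $N\to\infty$ and afterwards $B\downarrow0$,

$$E_N(k)-E_N(k_N)\le\frac{3J}{2m_s}\,\nu_{k-k_N}+o(1),\tag{25}$$

uniformly in $k$. The Monte Carlo value $m_s\approx0.307$ [14] makes the coefficient about $4.9J$.

To prove Eq. (25) we adapt the Wagner–Stringari bound on magnon energies [15]. Put $q=k-k_N$ and $A_\mp=N^{-1/2}\sum_rc_r^\mp e^{iqr}S_r^\mp$. Here $c_r^-$ equals $\cosh\chi$ on the up sublattice and $\sinh\chi$ on the down one, and $c_r^+$ has the two values exchanged. In the one-hole ground state, the variational principle gives

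$$[E_N(k)-E_N(k_N)]\sum_\pm\langle[A_\pm^\dagger,A_\pm]\rangle\le\sum_\pm\langle[A_\pm^\dagger,[H,A_\pm]]\rangle .$$

The sum on the left is twice the staggered magnetization per site. That magnetization is at least $m_s-o(1)$, because $e$ is concave and one hole changes the total energy by $O(1)$.

On the right, at fixed $\chi$, the field contributes $O(B)$. The hopping terms contribute $O(1/N)$, since each is local and acts only near the hole. In the exchange part the spin-current terms cancel between $A_+$ and $A_-$, leaving

$$-\frac{2J}N\sum_{\langle ij\rangle}\big[\cosh2\chi-\sinh2\chi\cos q(r_i-r_j)\big]\,\langle{\bf S}_i\cdot{\bf S}_j+S_i^zS_j^z\rangle .$$

The square bracket is positive and depends only on the bond direction. Along either direction, the average of $-\langle{\bf S}_i\cdot{\bf S}_j+S_i^zS_j^z\rangle$ is at most $3/4$, because ${\bf S}_i\cdot({\bf S}_{i-1}+{\bf S}_{i+1})\ge-1$. The exchange part is therefore at most $3J(\cosh2\chi-\gamma_q\sinh2\chi)$. The choice $\tanh2\chi=(1-\varepsilon)\gamma_q$ bounds this by $3J(\nu_q+\sqrt{2\varepsilon})$. Letting $\varepsilon\to0$ last proves Eq. (25).

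We now return to the experiment. The curve (4) has width $2J$ and its minimum at $K$. Near $K$ it is the isotropic cone $\sqrt2J\,r_k$. Along $(0,0)\to(\pi,0)$ it equals $2J(1-\frac14\sin^2k_x)^{1/2}$, which stays between $\sqrt3J$ and $2J$. For $J=0.14$ eV these values are $0.24$ and $0.28$ eV, while the measured width is $0.28\pm0.06$ eV [1]. On the two diagonals through $K$, the curve has the form proposed by Laughlin [8], although no spin-charge separation is involved.

Theorem 2 proves the rigidity noticed in Ref. [2] in the wide-band limit. All hopping parameters enter Eq. (6) only through the error, and this remains so as $J/t\to0$. In the region of Theorem 3, the energies $E(0,0)-E_0$ and $E(\pi,0)-E_0$ do not depend on the hoppings at all. This is compatible with the strict inequality of Theorem 1, because the vertex from either point to $K$ vanishes.

Two limitations should be stated. First, we have not evaluated $C$ and $C_*$. The parameters of Ref. [2] give $b_1\approx2.6t$ and $b_2\approx2.2t\approx5.6J$. We have not shown that the error in Eq. (6) is small there, or that Theorem 3 applies there. Theorem 1 and Eq. (25) do apply. Second, $E(k)$ is the spectral edge, which may carry little weight. A photoemission peak may lie above it, inside the continuum.

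To sum up, the SCBA hole band of the generalized $t$-$t'$-$J$ model has a parameter-free wide-band limit: the magnon dispersion centered at the nearest of the points $(\pm\pi/2,\pm\pi/2)$. This limit is approached uniformly in $t/J$ and displays properties (i)–(iv). In an open region of parameters, the bandwidth $2J$, the position of the minimum and the equality $E(0,0)=E(\pi,0)$ are exact.

---

[1] B. O. Wells *et al.*, Phys. Rev. Lett. **74**, 964 (1995).

[2] V. I. Belinicher, A. L. Chernyshev, and V. A. Shubin, cond-mat/9605154.

[3] S. Schmitt-Rink, C. M. Varma, and A. E. Ruckenstein, Phys. Rev. Lett. **60**, 2793 (1988); C. L. Kane, P. A. Lee, and N. Read, Phys. Rev. B **39**, 6880 (1989).

[4] T. Xiang and J. M. Wheatley, cond-mat/9605182; O. P. Sushkov, G. A. Sawatzky, R. Eder, and H. Eskes, cond-mat/9702002; P. W. Leung, B. O. Wells, and R. J. Gooding, cond-mat/9702016.

[5] A. V. Syromyatnikov, arXiv:2606.14374.

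[6] A. L. Chernyshev and R. F. Wood, cond-mat/0208541.

[7] A. V. Chubukov and D. K. Morr, cond-mat/9709235.

[8] R. B. Laughlin, Phys. Rev. Lett. **79**, 1726 (1997).

[9] G. F. Reiter, Phys. Rev. B **49**, 1536 (1994).

[10] E. Nelson, J. Math. Phys. **5**, 1190 (1964); J. Fröhlich, Fortschr. Phys. **22**, 159 (1974). For subsonic polarons see also B. Hinrichs and J. Lampart, arXiv:2311.05361.

[11] L. P. Pitaevskii, Sov. Phys. JETP **9**, 830 (1959); H. Spohn, J. Phys. A **21**, 1199 (1988); G. L. Goodvin and M. Berciu, arXiv:1008.2359.

[12] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

[13] T. Koma and H. Tasaki, Commun. Math. Phys. **158**, 191 (1993).

[14] A. W. Sandvik, arXiv:2601.20189.

[15] H. Wagner, Z. Phys. **195**, 273 (1966); S. Stringari, Phys. Rev. B **49**, 6710 (1994).
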